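\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Anomalous cooling and the singular prethermal state of an impurity in a BEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time solution of the Boltzmann equation for an impurity cooled by one- and two-phonon Cherenkov emission in a three-dimensional Bose-Einstein condensate (BEC). At zero temperature the prethermalized state is approached as $t^{-\beta/3}$, where $\beta=0.7374\ldots$ is the real root of $(1-\beta)(2-\beta)(3-\beta)=3/4$. The state itself diverges as $(p_c-p)^{\beta-1}$ at the Landau momentum $p_c$. The exponent and the ratio of the two amplitudes are independent of the mass ratio and the initial state, and they survive a smooth polaronic dressing. We also obtain the edges of the distribution and a time window in which the power law persists at finite temperature.
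\end{abstract}

\maketitle

\emph{Introduction.--}
A quantum system whose relaxation channels are constrained can remain in a non-thermal state long before it equilibrates \cite{Berges,Gring}. An impurity in a superfluid is a simple example, since it stops radiating once it is slower than sound. Supersonic impurities have been studied experimentally in condensates \cite{Chikkatur,Kim} and in one-dimensional gases \cite{Horvath}. Lausch, Widera and Fleischhauer \cite{Lausch} derived a Boltzmann equation for their cooling in a three-dimensional (3D) BEC. They found numerically that a prethermalized momentum distribution forms, and obtained the boundaries of its support from kinematics. Later work identified a critical slowdown of polaron formation at the speed of sound \cite{Nielsen}, and a variational study found a dynamical Cherenkov transition \cite{Seetharam}. Boyanovsky \emph{et al.} \cite{Boyanovsky} showed that the rate of a single emission vanishes as $(p-p_c)^3$, and conjectured that repeated emission leads to a subsonic attractor. The analogous kinetic problem has been treated analytically for Fermi and Tonks-Girardeau gases \cite{KimHuse,Krapivsky,Gamayun}. For the 3D BEC, to our knowledge, neither the law of approach to the prethermalized state nor its threshold behavior is known.

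In this letter we obtain both for the equation of Ref.~\cite{Lausch}, including its two-phonon terms. An emission may leave the impurity just above $p_c$, where the next emission takes much longer, and this can repeat on ever smaller scales. The resulting cascade has an irrational exponent that does not follow from the rate of a single emission. It governs the relaxation and leaves a divergent peak in the final distribution. Within kinetic theory this establishes the attractor conjectured in Ref.~\cite{Boyanovsky} and fixes its critical behavior.

Exponents of this type are familiar from self-similar fragmentation \cite{Filippov,BertoinGnedin} and from Cram\'er's condition for self-similar Markov processes \cite{Haas}. We take the moment method from that literature. The Boltzmann equation is not self-similar, and we prove that the exponent survives all deviations from scaling. Complete derivations are given in the supplementary material.

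\emph{Cherenkov cascade in an ultracold BEC.--}
We consider an impurity of mass $m_{\rm I}$, coupled with strength $g_{\rm IB}$ to a homogeneous BEC of atoms of mass $m_{\rm B}$, density $n_0$, sound velocity $c$ and healing length $\xi$. We set $\hbar=k_B=m_{\rm B}=c=1$ and $M=m_{\rm I}/m_{\rm B}$. Then $p_c=M$, $\epsilon_p=p^2/2M$, $\omega_k=k\sqrt{1+k^2/4}$ and $W_k^4=k^2/(4+k^2)$. At $T=0$ the impurity emits one or two phonons at the rates \cite{Lausch}
\begin{align}
&\frac{g_{\rm IB}^2n_0}{(2\pi)^2}\,W_k^2\,\delta(\epsilon_{\bm p}-\epsilon_{\bm p-\bm k}-\omega_k)\,d^3k,\label{rate1}\\
&\frac{g_{\rm IB}^2}{8(2\pi)^5}\,V_-^2\,\delta(\epsilon_{\bm p}-\epsilon_{\bm p-\bm q}-\omega_1-\omega_2)\,d^3k_1d^3k_2.\label{rate2}
\end{align}
Here $\bm q=\bm k_1+\bm k_2$, $V_\pm=W_1W_2\pm(W_1W_2)^{-1}$, and the indices refer to $k_1$ and $k_2$. We measure time in units of $1/\gamma$ and characterize the two-phonon term by $\lambda$, where
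\begin{equation}
\gamma=\frac{2g_{\rm IB}^2n_0m_{\rm B}^2c}{3\pi},\qquad
\lambda=\frac{3}{256\sqrt2\,\pi^2n_0\xi^3}.
\end{equation}
By rotational invariance the distribution of $p=|\bm p|$ obeys a closed equation, even for an anisotropic initial state,
\begin{equation}
\partial_tf_t(p)=\int dp'\,\big[f_t(p')K(p',p)-f_t(p)K(p,p')\big].\label{boltz}
\end{equation}
The kernel $K=K_1+K_2$ is given in Eqs.~\eqref{K1} and \eqref{K2}. Subsonic states do not evolve, so we take $f_0$ to be normalized and supported on $x\equiv p-p_c>0$. We denote the supersonic moments by $\av{x_+^s}_t=\int_{x>0}x^sf_t$.

Close to threshold the kernel reduces to
\begin{equation}
K_0(x,x')=\tfrac38(x-x')^2,\qquad -x<x'<x.\label{K0}
\end{equation}
The total rate is $x^3$. An emission makes the impurity subsonic with probability $7/8$. Otherwise it multiplies $x$ by a random factor smaller than one. The loss of supersonic weight and the shrinking of $x$ compensate in the moment $\av{x_+^{-\beta}}$ if
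\begin{equation}
(1-\beta)(2-\beta)(3-\beta)=\tfrac34.\label{cubic}
\end{equation}
This equation has one real root $\beta=0.7374\ldots$, which is irrational, and two complex roots $\kappa,\bar\kappa\approx2.631\pm0.442\,i$.

Our central result holds for the full equation \eqref{boltz}, for every $M>0$ and $\lambda\ge0$. We require only that $\av{x_+^s}_0$ is finite for all $s\ge-\beta$. This includes a sharp initial momentum and the supersonic part of a thermal state. The limit
\begin{equation}
\A=\lim_{t\to\infty}\av{x_+^{-\beta}}_t\label{charge}
\end{equation}
then exists and is finite and strictly positive, and for all $s\ge0$
\begin{align}
\av{x_+^s}_t&\simeq\A\,m_s\,t^{-(s+\beta)/3},\label{main}\\
m_s&=\frac{\Gamma(1+s)}{3^{s+\beta}\,\Gamma(1-\beta)}
\left|\frac{\Gamma\big((\kappa-\beta)/3\big)}{\Gamma\big((\kappa+s)/3\big)}\right|^2.\label{ms}
\end{align}
Throughout, $\simeq$ means that the ratio of both sides tends to one. The mass ratio, the two-phonon processes and the initial state enter only through the single number $\A$. Since $m_n\le C^nn!$, these moments determine a distribution. Conditioned on being supersonic, the variable $x\,t^{1/3}$ therefore converges to a universal law.

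The subsonic part of $f_t$ increases monotonically to a limit $f_\infty$, which is the prethermalized state. With the supersonic fraction $N(t)=\av{x_+^0}_t$ and $m_0\approx0.21$,
\begin{equation}
\tfrac12\|f_t-f_\infty\|_1=N(t)\simeq\A\,m_0\,t^{-\beta/3}.\label{survival}
\end{equation}
The exponent is $\beta/3\approx0.246$. Although much of the weight may cross $p_c$ quickly, the mean crossing time is infinite, and reaching an accuracy $\varepsilon$ takes a time of order $\varepsilon^{-3/\beta}\approx\varepsilon^{-4.07}$. The radiated power is $\frac32x^4+O(x^5)$, so Eq.~\eqref{main} also yields the cooling law
\begin{equation}
\av{\epsilon_p}_t-\av{\epsilon_p}_\infty\simeq\frac{9\,\A\,m_4}{2(1+\beta)}\,t^{-(1+\beta)/3}.\label{energy}
\end{equation}
Simpler treatments miss these exponents. Counting only the first emission gives $N\sim t^{-1/3}$ for a thermal initial state and an exponential for a sharp one. Integrating the mean drag force, $\dot x=-\frac32x^4$, gives an excess energy $\sim t^{-1/3}$ instead of $t^{-0.579}$.

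\emph{Shape of the prethermalized state.--}
Under the same assumptions the final distribution diverges as $p\to p_c$ from below,
\begin{align}
f_\infty(p)&\simeq\A\,B\,(p_c-p)^{\beta-1},\label{peak}\\
B&=\frac34\,\frac{2(2-\beta)^2-1}{3(2-\beta)^2-1}\approx0.434.
\end{align}
The amplitude $\A$ is the same as in Eq.~\eqref{survival}. The static peak thus predicts the late-time dynamics without a free parameter.

The lower edges behave differently. We write $f_\infty=f^{(1)}+f^{(2)}$ according to whether the last emission created one or two phonons. For $M>j$, $f^{(j)}$ vanishes below the critical momentum $p_c^{(j)}=\sqrt{M^2-j^2}$ of Ref.~\cite{Lausch}. If $f_0$ is a continuous positive density, such as a thermal one, we find just above these momenta
\begin{equation}
f^{(1)}\simeq C_1\big(p-p_c^{(1)}\big)^{1/2},\quad
f^{(2)}\simeq C_2\big(p-p_c^{(2)}\big)^{2},\label{edges}
\end{equation}
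with $C_1>0$, and $C_2>0$ if $\lambda>0$. The total weight of $f^{(2)}$ is $O(\lambda)$. Hence at $T=0$ the region below $p_c^{(1)}$ stays almost empty at all times. The quadratic onset is consistent with the weak signature of $p_c^{(2)}$ in the simulations of Ref.~\cite{Lausch}.

For one-phonon cooling of a heavy impurity ($\lambda=0$, $M>1$), the memory of a hot initial state is lost completely. Any two initial momenta above $p_0$ lead to final distributions whose $L^1$ distance is $O(p_0^{-\vartheta})$, with $\vartheta>0$. In the limit of high initial temperature the whole prethermalized distribution is therefore fixed by the mass ratio, and it has the peak \eqref{peak}.

\emph{Finite temperature effects.--}
Thermal phonons add stimulated emission, absorption and phonon scattering \cite{Lausch,Lausch2}. Let $f_t^T$ solve the Boltzmann equation with all these terms and the same initial state. For $T\le1$ and $\lambda\le1$,
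\begin{equation}
\|f_t^T-f_t\|_1\le C\,t\,(T^3+\lambda T^2),\label{thermal}
\end{equation}
where $C$ depends only on $M$ and $f_0$. The prethermalized state thus lives at least for a time of order $(T^3+\lambda T^2)^{-1}$. The power law \eqref{survival} for $N(t)$ holds in the window
\begin{equation}
1\ll t\ll(T^3+\lambda T^2)^{-3/(3+\beta)},
\end{equation}
which grows without bound as $T\to0$. We do not claim that this window is optimal.

\emph{Effects of polaronic dressing.--}
Dressing changes the dispersion of the impurity and its coupling to phonons. Let the dispersion $E(p)$ be increasing, convex and three times continuously differentiable, with $E'(p_c)=c$ and $E''(p_c)>0$. Let $g_{\rm IB}$ in the one-phonon rate be replaced by a positive Lipschitz function $g(p,p',k)$, and let the initial momenta be bounded. For this one-phonon kinetics Eqs.~\eqref{charge}--\eqref{survival} and \eqref{peak} hold unchanged, with $\gamma$ evaluated at $g(p_c,p_c,0)$. The divergence then marks the dressed Landau momentum, which equals $m^*c$ for a parabolic band. This offers a signature of the polaron mass at the maximum of the distribution, in addition to the shift of the lower edge proposed in Ref.~\cite{Lausch}. The discontinuous model dispersion used there is outside our assumptions.

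\emph{Summary and Outlook.--}
We have shown that the Cherenkov cooling of an impurity in a 3D BEC ends in a self-similar cascade. One irrational exponent and one amplitude determine the approach to the prethermalized state, the late-time cooling law and the divergence at the Landau momentum.

These are exact statements about the kinetic equation. We have not derived them from the Hamiltonian dynamics, for which variational calculations indicate non-Markovian effects \cite{Seetharam}. The kinetic description is at least self-consistent near threshold, where the rate $\gamma x^3$ is small compared with the recoil energy $x^2/2M$. Like Ref.~\cite{Lausch}, we omit the cubic phonon vertex, which modifies two-phonon amplitudes \cite{Petkovic}. The exponent is insensitive to any such modification that preserves the properties (A)--(C) below. It would be interesting to establish the cascade directly from the Hamiltonian, and to search for the peak in momentum-resolved injection experiments.

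\section{Supplementary Material}

Below, $C$ denotes finite constants that may change from line to line, and $x_+=\max(x,0)$. We use $p$ and $x=p-p_c$ interchangeably as arguments.

\subsection{Boltzmann equation}

Consider a process with momentum transfer $q$ and energy transfer $\Omega=\epsilon_p-\epsilon_{p'}$. The average of $\delta(\epsilon_{\bm p}-\epsilon_{\bm p-\bm q}-\Omega)$ over the direction of $\bm p$ is $M/2pq$ if $|p-p'|\le q\le p+p'$, and zero otherwise. The Bogoliubov dispersion gives
\begin{equation}
W_k^{\pm2}\,k\,dk=\big[1\mp(1+\omega^2)^{-1/2}\big]\,d\omega.\label{jac}
\end{equation}
We use $|d\Omega|=p'dp'/M$ and, after the angular integrations, $d^3k_1d^3k_2=8\pi^2k_1k_2q\,dk_1dk_2dq$. For $p'<p$, Eqs.~\eqref{rate1} and \eqref{rate2} become, in units of $\gamma$,
\begin{align}
K_1&=\frac{3p'}{4p}\big[1-(1+\Omega^2)^{-1/2}\big]\,\chi,\label{K1}\\
K_2&=\lambda\frac{p'}{p}\int dk_1dk_2\,k_1k_2V_-^2\,\ell\,\delta(\Omega-\omega_1-\omega_2).\label{K2}
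\end{align}
Here $\chi=1$ if the phonon of energy $\Omega$ has $p-p'\le k\le p+p'$, and $\chi=0$ otherwise. The factor $\ell$ is the length of $[|k_1-k_2|,k_1+k_2]\cap[|p-p'|,p+p']$.

With $k=2\sinh\phi$ and $\Omega=\sinh2\phi$, the condition $\chi=1$ reads $M\cosh\phi+\sinh\phi\le p$. It requires $p>M$ and is equivalent to $p_-\le p'<p$, where
\begin{equation}
\begin{aligned}
p&=M\cosh\phi_p+\sinh\phi_p,\\
p_-&=|M\cosh\phi_p-\sinh\phi_p|.
\end{aligned}\label{rap}
\end{equation}

The proofs of Eqs.~\eqref{charge}--\eqref{peak} use only three properties of the kernel.

(A) $K$ is bounded and vanishes unless $x>0$ and $x'<x$. It is positive for $x-\delta<x'<x$, with $\delta>0$ uniform on compact subsets of $x>0$.

(B) As $x\to0$, $K=K_0+O(x^3)$ uniformly in $x'$, except in a strip $|x+x'|\le Cx^2$ where $K=O(x^2)$. Moreover $K=0$ for $x'<-2x$.

(C) There is a $\nu>0$ such that, for all $x>0$,
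\begin{equation*}
\int dx'\,K(x,x')\,(x-x'_+)\ge\nu\,x\min(x^3,1).
\end{equation*}

For $K_1$, property (A) is evident. For small $x$ we have $p_--p_c=-x+O(x^2)$ and $\Omega=(x-x')[1+O(x)]$, which gives (B). Property (C) follows from (B) for small $x$ and from continuity and positivity on compact sets. For large $p$ the integral grows as $p^2$, because $p_-/p\to|M-1|/(M+1)<1$.

Adding $K_2\ge0$ preserves (C) with the same $\nu$. Since $k\le\omega_k$, a nonzero $\ell$ satisfies
\begin{equation}
\ell\le\Omega-(p-p')=(x^2-x'^2)/2M.
\end{equation}
So $K_2$ vanishes unless $|x'|<x$. Using $V_-^2\le(W_1W_2)^{-2}$ and Eq.~\eqref{jac}, we get $K_2\le2\lambda\Omega x^2/M=O(\lambda x^3)$, which preserves (B). For a global bound, order $k_1<k_2$, and use $\ell\le2k_1$ and $1-W_1^2W_2^2\le4/(4+k_1^2)$. This gives
\begin{equation}
K_2\le128\lambda\frac{p'}{p}\int_0^\infty\frac{k\,dk}{(4+k^2)^{3/2}}=64\lambda\frac{p'}{p},\label{K2bound}
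\end{equation}
which preserves (A).

The momentum never increases, and the total rate $R(x)=\int K\,dx'$ is locally bounded. Equation~\eqref{boltz} therefore defines a unique jump process for every initial distribution. By (B), $R(x)=x^3+O(x^4)$.

We will need an a priori bound. Let $s\ge1$, $0<y\le1$ and $x>y$. In a jump, the function $x^s\theta(x-y)$ decreases by at least $x^{s-1}(x-x'_+)$. By (C) its mean rate of decrease is at least $\nu y^3x^s$, so that
\begin{equation}
\av{x^s\theta(x-y)}_t\le\av{x_+^s}_0\,e^{-\nu y^3t}.\label{expo}
\end{equation}
Choosing $y^3=s\ln t/(3\nu t)$ gives, for $s\ge1$,
\begin{equation}
\av{x_+^s}_t=O\big((\ln t/t)^{s/3}\big).\label{apriori}
\end{equation}
In particular $\av{x_+^s}_t$ is integrable in time for $s>3$.

\subsection{Scale-invariant cascade}

We first solve the dynamics generated by $K_0$, following the moment method of Refs.~\cite{Filippov,BertoinGnedin}. For $s>-1$ the backward generator maps $x_+^s$ to $-\Phi(s)x_+^{s+3}$, where
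\begin{align}
\Phi(s)&=1-\frac38\int_0^1y^s(1-y)^2dy\nonumber\\
&=\frac{D(s)}{(s+1)(s+2)(s+3)},\\
D(s)&=(s+2)^3-(s+2)-\tfrac34\nonumber\\
&=(s+\beta)(s+\kappa)(s+\bar\kappa).
\end{align}
The function $\Phi$ is increasing and vanishes at $s=-\beta$. The number $z=2-\beta$ solves $4z^3-4z-3=0$, which has no rational root.

Let $u_s(x,t)$ be the $s$th supersonic moment for an impurity that starts at $x$. Then $u_{-\beta}=x^{-\beta}$, and $u_s\le x^s$ for $s\ge0$. Exponentiating the generator gives
\begin{align}
u_s(x,t)&=x^s\sum_{n\ge0}\frac{(-x^3t)^n}{n!}\prod_{j=0}^{n-1}\Phi(s+3j)\nonumber\\
&=x^s\,{}_3F_3(\bm a;\bm b;-x^3t),
\end{align}
with $\bm a=\frac13(s+\beta,s+\kappa,s+\bar\kappa)$ and $\bm b=\frac13(s+1,s+2,s+3)$. For $s\ge0$ and $\tau>0$ the Mellin-Barnes representation \cite{DLMF} of ${}_3F_3(\bm a;\bm b;-\tau)$ is
\begin{equation}
\int\frac{d\zeta}{2\pi i}\,\Gamma(\zeta)\,\tau^{-\zeta}\prod_{j=1}^3\frac{\Gamma(b_j)\,\Gamma(a_j-\zeta)}{\Gamma(a_j)\,\Gamma(b_j-\zeta)},
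\end{equation}
along a vertical line with $0<{\rm Re}\,\zeta<a_1$. The integrand decays exponentially in $|{\rm Im}\,\zeta|$. We shift the line to ${\rm Re}\,\zeta=a_1+\frac12$. This crosses only the pole at $a_1$, because ${\rm Re}(a_2-a_1)\approx0.63$. Gauss's formula $\prod_{j=0}^2\Gamma\big((w+j)/3\big)=2\pi\,3^{1/2-w}\,\Gamma(w)$ turns the contribution of this pole into $m_s\tau^{-a_1}$, with $m_s$ from Eq.~\eqref{ms}. The remainder is $O(\tau^{-a_1-1/2})$. Hence
\begin{equation}
\begin{aligned}
t^{(s+\beta)/3}u_s(x,t)&\to m_sx^{-\beta}\quad(t\to\infty),\\
t^{(s+\beta)/3}u_s(x,t)&\le Cx^{-\beta}\quad(\text{all }x,t>0).
\end{aligned}\label{uas}
\end{equation}

We also need the time-integrated distribution. From $\partial_tu_s=-\Phi(s)u_{s+3}$ we get $\int_0^\infty u_{s+3}\,dt=x^s/\Phi(s)$ for $s\ge0$. Moments determine a measure on a bounded interval, and $1/\Phi=1+3/(4D)$. The time-integrated supersonic distribution at $x'$, multiplied by $x'^3$, is therefore
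\begin{equation}
\delta(x'-x)+\frac1x\,r\Big(\frac{x'}{x}\Big),\quad
r(y)=\frac34\sum_{\varrho=\beta,\kappa,\bar\kappa}\frac{y^{\varrho-1}}{D'(-\varrho)},\label{green}
\end{equation}
with $r(y)=0$ for $y>1$. The function $y^{1-\beta}r(y)$ is bounded, and as $y\to0$ it tends to $r_0=3/[4(3z^2-1)]$.

\subsection{Long-time asymptotics}

Fix a small $x_*>0$ such that (B) applies for $x\le x_*$. Let $\mu_t$ be the restriction of $f_t$ to $0<x\le x_*$. It evolves with the kernel $K_0$ plus the signed source
\begin{align}
\sigma_t(dx')={}&[x'^3-R(x')]\,\mu_t(dx')\nonumber\\
&+dx'\int\mu_t(dx)\,(K-K_0)(x,x')\nonumber\\
&+dx'\int_{x>x_*}f_t(dx)\,K(x,x').
\end{align}
For $s>-1$ we have
\begin{equation}
\int x^s\,|\sigma_t|(dx)\le C\,\av{x_+^{s+4}}_t.\label{source}
\end{equation}
For the first two terms this follows from (B), since the exceptional strip lies at $x'<0$. For the third it follows from the boundedness of $K$. Duhamel's formula gives
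\begin{align}
\int x^s\mu_t(dx)={}&\int u_s(x,t)\,\mu_0(dx)\nonumber\\
&+\int_0^tdt'\!\int u_s(x,t-t')\,\sigma_{t'}(dx).\label{duhamel}
\end{align}
By Eq.~\eqref{expo} the left side differs from $\av{x_+^s}_t$ by an exponentially small amount.

Because $4-\beta>3$, Eqs.~\eqref{apriori} and \eqref{source} imply
\begin{equation}
\int_0^\infty dt\int x^{-\beta}|\sigma_t|(dx)<\infty.\label{summable}
\end{equation}
Define $\Sigma=\mu_0+\int_0^\infty\sigma_t\,dt$. Setting $s=-\beta$ in Eq.~\eqref{duhamel} shows that the limit \eqref{charge} exists and equals
\begin{equation}
\A=\int x^{-\beta}\,\Sigma(dx).
\end{equation}

Now let $s\ge0$ and multiply Eq.~\eqref{duhamel} by $t^{(s+\beta)/3}$. By Eqs.~\eqref{uas} and \eqref{summable} and dominated convergence, the initial term and the range $t'<t/2$ together tend to $m_s\A$. For $t'>t/2$ we use $u_s\le x^s$ and Eqs.~\eqref{apriori} and \eqref{source}. That range contributes at most
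\begin{equation}
C\,t^{(s+\beta)/3}\;t\,(\ln t/t)^{(s+4)/3},
\end{equation}
which tends to zero because $\beta<1$. This proves Eq.~\eqref{main}, provided $\A\ne0$.

To show $\A>0$, consider $H(x)=x^{-\beta}-h\,x^{1-\beta}$ for $x>0$, and $H=0$ for $x\le0$. By (B), the backward generator of the full dynamics maps $H$ to
\begin{equation}
x^{4-\beta}\big[h\,\Phi(1-\beta)+O(1)+O(hx)\big],
\end{equation}
where $\Phi(1-\beta)>0$. Choose first $h$ large and then $x_1$ small, so that this expression and $H$ are both positive on $(0,x_1]$. Jumps from above into this interval add positive contributions. Hence $\av{H\,\theta(x_1-x)}_t$ never decreases. By (A) the interval is reached with positive probability, so this average is positive at some finite time. Since $H\le x^{-\beta}$, we conclude that $\A>0$.

Equation~\eqref{survival} is the case $s=0$. For Eq.~\eqref{energy}, note that $\int K\Omega\,dx'=\frac32x^4+O(x^5)$ by (B), and that this integral is $O(p^3)$ at large $p$. We apply Eq.~\eqref{main} with $s=4,5$ and integrate from $t$ to infinity.

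\subsection{Peak at the Landau momentum}

Let $\TT=\int_0^\infty f_t\,dt$ on $x>0$. By Eq.~\eqref{expo} it has finite mass above any positive $x$. For $y>0$,
\begin{equation}
f_\infty(-y)=\int\TT(dx)\,K(x,-y).\label{finf}
\end{equation}
The range $x>x_*$ gives a bounded contribution. On $(0,x_*]$ we integrate Duhamel's formula over time and use Eq.~\eqref{green} to find
\begin{align}
x^3\,\TT(dx)&=\Sigma(dx)+G(x)\,dx,\\
G(x)&=\int\frac{\Sigma(dx'')}{x''}\,r\Big(\frac{x}{x''}\Big).
\end{align}
Since $\int x^{-\beta}|\Sigma|(dx)$ is finite, $x^{1-\beta}G(x)$ is bounded and tends to $r_0\A$ as $x\to0$.

By (B), $K(x,-y)\le Cx^2\theta(2x-y)$. The contribution of $\Sigma$ to $y^{1-\beta}f_\infty(-y)$ is thus at most
\begin{equation}
C\int_{x\ge y/2}(y/x)^{1-\beta}\,x^{-\beta}\,|\Sigma|(dx),
\end{equation}
which tends to zero by dominated convergence. In the contribution of $G$ we substitute $x=yv$ and obtain
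\begin{equation}
\int_0^{x_*/y}\!dv\;v^{\beta-4}\,\big[(yv)^{1-\beta}G(yv)\big]\,\frac{K(yv,-y)}{y^2}.
\end{equation}
The integrand is bounded by the integrable function $Cv^{\beta-2}\theta(2v-1)$. For $v\ne1$ the last factor tends to $\frac38(1+v)^2\theta(v-1)$. The limit as $y\to0$ is therefore
\begin{equation}
\frac{3r_0\A}{8}\Big[\frac1{z+1}+\frac2z+\frac1{z-1}\Big]=r_0\A\,(2z^2-1),
\end{equation}
where we used $z^3-z=3/4$. This is Eq.~\eqref{peak}.

\subsection{Critical momenta}

The part $f^{(j)}$ is given by Eq.~\eqref{finf} with $K$ replaced by $K_j$. Our bounds on $K_2$ give $\int_{x'<0}K_2\,dx'\le C\lambda x^4$. The weight of $f^{(2)}$ is thus at most $C\lambda\int\av{x_+^4}_t\,dt$. This is $O(\lambda)$, because $\nu$ does not depend on $\lambda$.

Now let $f_0$ be a continuous positive density. Integrating Eq.~\eqref{boltz} over time gives, for $p>p_c$,
\begin{equation}
R(p)\,\TT(p)=f_0(p)+\int_p^\infty dp''\,\TT(p'')K(p'',p).
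\end{equation}
The kernel is bounded and, at any given $p$, continuous in $p$ for almost every $p''$. Hence $\TT$ is continuous and positive.

For $M>1$ write $p_1=p_c^{(1)}$ and $\tanh\eta=1/M$. Equation~\eqref{rap} becomes $p=p_1\cosh(\phi_p+\eta)$ and $p_-=p_1\cosh(\phi_p-\eta)$. A final momentum $p'=p_1\cosh v$ with $0<v<\eta$ is thus fed by the interval between $p_1\cosh(2\eta-v)$ and $p_1\cosh(2\eta+v)$. Its length is $2\sinh(2\eta)\sqrt{p'^2-p_1^2}$. As $p'\to p_1$, the product $\TT K_1$ on this interval tends to a positive constant. This gives the first law in Eq.~\eqref{edges}.

For $M>2$ we eliminate $p$ through $p^2=p'^2+2M(\omega_1+\omega_2)$, so that
\begin{equation}
f^{(2)}(p')=\lambda Mp'\int dk_1dk_2\,k_1k_2V_-^2\,\frac{\TT(p)}{p^2}\,\ell.
\end{equation}
With $Q=k_1+k_2$, a nonzero $\ell$ requires positivity of
\begin{equation}
Q-(p-p')=\frac{2Q\,(p'-\Pi)}{p+p'+Q},
\end{equation}
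where $\Pi=M(\omega_1+\omega_2)/Q-Q/2$. Since $\omega_k''>0$, at fixed $Q$ the function $\Pi$ has a nondegenerate minimum at $k_1=k_2=2\sinh\phi$. There it equals $M\cosh\phi-2\sinh\phi$, which has the nondegenerate minimum $p_c^{(2)}$ at $\tanh\phi=2/M$. As $p'\to p_c^{(2)}$ the integration region shrinks to this point. Near it $\ell=[Q-(p-p')]_+$, and all other factors are continuous and positive. The integral of $(p'-\Pi)_+$ around a nondegenerate minimum in two dimensions is asymptotically proportional to $(p'-p_c^{(2)})^2$. This gives the second law.

\subsection{Hot initial states}

Let $\lambda=0$, $M>1$ and $\alpha=(M-1)/(M+1)$. We use a Doeblin argument. By Eq.~\eqref{rap} every jump has $p'\ge\alpha p$. Fix $\rho\in(\alpha^{1/4},1)$. Equation~\eqref{K1} shows that the jump density $K_1/R$ is at least $1/(Cp)$ on $[\rho^4p,\rho p]$, for all $p$ above some $L_0>p_c/\alpha$.

Take $L\ge L_0/\alpha$. Every trajectory starting above $L$ visits $(L,L/\alpha]$. From there a bounded number of jumps with $p'/p\in[\rho^2,\rho]$ leads into $(L,L/\rho^2]$, with a probability bounded away from zero. The next jump covers $[\rho^2L,\rho L]$ with density at least $1/(CL)$. The distributions of the first momentum below $L$ therefore have a common component of weight $\delta>0$, where $\delta$ is independent of $L$ and of the starting point.

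Let $F(p)$ be the probability that the first momentum below $L_0$ lies in a given set. For $p>L$ it is the average of $F$ over the first momentum below $L$, which exceeds $\alpha L$. Hence
\begin{equation}
\mathop{\rm osc}_{p>L}F\le(1-\delta)\mathop{\rm osc}_{p>\alpha L}F,
\end{equation}
where osc is the supremum minus the infimum. Iteration gives a bound $CL^{-\vartheta}$, uniformly in the set. The distribution of the entry point thus converges in $L^1$ at this rate, and so does $f_\infty$. The limit is the final state of an initial distribution supported on $[\alpha L_0,L_0]$, to which Eq.~\eqref{peak} applies.

\subsection{Thermal phonons}

At $T>0$ each emitted phonon carries a factor $1+\bar n$ and each absorbed phonon a factor $\bar n=(e^{\omega/T}-1)^{-1}$. Phonon scattering has the vertex $2V_+^2$ in place of $V_-^2$ \cite{Lausch}. All thermal terms add nonnegative rates to those at $T=0$. Let $R_T(p)$ be their sum.

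Equation~\eqref{jac} bounds the one-phonon part of $R_T$ by $Cp^{-1}\int\omega^2\bar n\,d\omega\le CT^3/p$. Using $V_\pm^2\le4(W_1W_2)^{-2}$, the two-phonon part is at most
\begin{equation}
\frac{C\lambda}{p}\int d\omega_1d\omega_2\;\ell\,\big[\bar n_1\,\theta(\omega_1+\epsilon_p-\omega_2)+\bar n_1\bar n_2\big].
\end{equation}
We use $\ell\le2\omega_1$ in the first term and $\ell\le2\sqrt{\omega_1\omega_2}$ in the second. For $\lambda\le1$ this gives
\begin{equation}
R_T(p)\le C\,(T^3/p+\lambda T^2p).
\end{equation}

The processes at $T>0$ and $T=0$ can be coupled so that they agree until the first thermal event. Therefore $\|f_t^T-f_t\|_1\le2\int_0^t\av{R_T}_{t'}\,dt'$, with the average taken in the $T=0$ dynamics. There $\av{p}_t\le\av{p}_0$. Also $\av{1/p}_t\le\av{1/p}_\infty$, which is bounded uniformly in $\lambda\le1$. Indeed, momenta $p'<M/2$ are fed only from $x>M/2$, where $\TT$ has finite mass, and $K\le Cp'$ by Eqs.~\eqref{K1} and \eqref{K2bound}. This proves Eq.~\eqref{thermal}.

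\subsection{Polaronic dressing}

At fixed $\bm p$ we have $d^3k=(2\pi kp'/p)\,dk\,dp'$ for any dispersion. The one-phonon kernel is therefore Eq.~\eqref{K1} with $\Omega=E(p)-E(p')$, multiplied by $g^2(p,p',k)/g^2(p_c,p_c,0)$.

Emission requires $\Omega\ge\omega_{p-p'}>p-p'$. The function $E(p)-p$ is convex with a nondegenerate minimum at $p_c$. This excludes $x\le0$, and for small $x$ it excludes $x'<-2x$. In the remaining range $\Omega=(x-x')[1+O(x)]$ and
\begin{equation*}
\Omega-\omega_{x-x'}=(x-x')\big[\tfrac12E''(p_c)(x+x')+O(x^2)\big].
\end{equation*}
The lower boundary thus lies at $x'=-x+O(x^2)$, which gives (B). For $x>0$ we have $E'(p)>1$, so sufficiently soft phonons can be emitted. Properties (A) and (C) follow on the bounded momentum range accessible to the impurity, and the proofs above apply unchanged.

\end{document}
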